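# The KdV limit of the periodic FPU chain: finite-energy data and the optimal time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwak and Yang proved that the periodic FPU chain with mesh $h$ and data in $H^s$, $0<s\le1$, is approximated by two KdV waves with $L^2$ error $O(h^{2s/5})$ on a short time interval. We prove an estimate for all times that grows only polynomially in time and gives strong convergence at the endpoint $s=0$. For $H^5$ data we prove that the error is $O(h^2(1+|t|))$, and that this is sharp. Thus, for $2N$ particles, the approximation holds for physical times $o(N^5)$ and in general no longer.

## 1. Introduction

### 1.1 Setting

Let $h=\pi/N$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\Lambda=h\mathbb Z/2\pi\mathbb Z$ and $\Lambda'=\Lambda+h/2$. The operator
$$\nabla f(x)=h^{-1}\big(f(x+h/2)-f(x-h/2)\big)$$
has symbol $i\lambda(k)$, where $\lambda(k)=\frac2h\sin\frac{hk}2$. Let $V$ be smooth near $0$, with
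$$V(0)=0,\qquad V'(\rho)=\rho+\tfrac12\rho^2+\beta\rho^3+O(\rho^4).$$
Any smooth potential with $V''(0)>0$ and $V'''(0)\ne0$ reduces to this form. The rescaled FPU system is
$$\partial_tr=h^{-2}\nabla p\ \text{ on }\Lambda,\qquad \partial_tp=h^{-4}\nabla V'(h^2r)\ \text{ on }\Lambda', \tag{1.1}$$
where $r$ and $p$ have mean zero. Equivalently, $h^6\partial_t^2r=\Delta_hV'(h^2r)$ with $\Delta_h=\nabla^2$. The physical time is $t/h^3$.

We identify $r$ and $p$ with their real trigonometric interpolants of degree at most $N$, with top modes $\cos Nx$ and $\sin Nx$ respectively. This identification commutes with $\nabla$. Put
$$u=(u^+,u^-),\qquad u^\pm=\tfrac12(r\mp p),\qquad u_0=u(0),$$
so that $r=u^++u^-$. The KdV approximation is $W=(W^+,W^-)$, where $W^\pm(t,x)=w^\pm(t,x\mp t/h^2)$ and
$$\partial_tw^\pm=\pm\mathcal K(w^\pm),\qquad w^\pm(0)=u_0^\pm,\qquad \mathcal K(q)=-\tfrac1{24}q_{xxx}-\tfrac14(q^2)_x. \tag{1.2}$$
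The signs agree with the integral form of KdV used in the proofs of [KY].

We write $\langle\cdot\rangle$, $\langle\cdot\rangle_\Lambda$, $\langle\cdot\rangle_{\Lambda'}$ for averages over $\mathbb T$, $\Lambda$, $\Lambda'$. Set
$$\hat f(k)=\langle fe^{-ikx}\rangle,\qquad \|f\|_s^2=\sum_k\max(1,|k|)^{2s}|\hat f(k)|^2,\qquad \|f\|=\|f\|_0 .$$
The real mean-zero elements of $H^s(\mathbb T)$ form $H^s_0$. We identify Fourier multipliers with their symbols and put
$$\mu_\delta(k)=\min(1,\delta|k|).$$

### 1.2 Previous results

Bambusi and Ponno [BP] justified the periodic KdV approximation for analytic data and bounded $t$, that is, for physical times $O(N^3)$.

Kwak and Yang [KY] treated $V=\rho^2/2+\rho^3/6$ and $\|u_0\|_s\le R$ with $0<s\le1$. They obtained the $L^2$ error $C(R)h^{2s/5}$ for $|t|\le T(R)$, with $T(R)$ small. They left $L^2$ data and arbitrary times open. Koch and Liu [KL] record $s>0$ as the best known regularity in the periodic case.

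On the infinite chain, Koch and Liu [KL] proved an $H^{-1}$ error bound $Ce^{C|t|}h^{2/5}$ for $L^2$ data, and a local result for $s>-3/4$. They note that their method does not apply directly to the periodic chain. Hong and Jang [HJ] proved an $L^2$ bound on the infinite chain for $0<s\le1$, also with exponential growth. These bounds reach $|t|\sim\log(1/h)$.

Bambusi and Maspero [BM] showed that, for small $u_0$, the energy of the periodic chain stays in the low modes for physical times of order $N^4$. The survey [BCM] lists this as the longest time proved. Gallone and Ponno [GP] suggested that $N^5$ should be attainable.

### 1.3 New results

**Theorem 1 (finite energy, all times).** For every $R>0$ there are $h_0,C>0$, depending only on $R$ and $V$, with the following property. If $h\le h_0$ and $\|u_0\|\le R$, then the solution of (1.1) is global, and for all $t\in\mathbb R$,
$$\|u(t)-W(t)\|+\delta^{-1}\|u(t)-W(t)\|_{-1}\le C\|\mu_\delta u_0\|,\qquad \delta=h^{2/5}(1+|t|)^2 .$$

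Since $\mu_\delta(k)\le(\delta|k|)^s$ for $0\le s\le1$, this gives
$$\|u(t)-W(t)\|\le Ch^{2s/5}(1+|t|)^{2s}\|u_0\|_s\qquad(t\in\mathbb R,\ 0\le s\le1).$$
Moreover, $\|\mu_\delta u_0\|\to0$ as $\delta\to0$, uniformly on compact subsets of $L^2$. So if the data lie in a fixed compact subset of $L^2$, for example if they converge in $L^2$ as $h\to0$, then
$$\sup_{|t|\le T_h}\|u(t)-W(t)\|\to0\qquad\text{whenever }T_h=o(h^{-1/5}).$$
This answers the question of [KY].

**Theorem 2 (physical times $N^5$).** Let $m\ge2$ be an integer and $R>0$. There are $h_0,c,C>0$, depending only on $m,R,V$, such that the following hold for $h\le h_0$ and $\|u_0\|_m\le R$.

(a) $\|u(t)\|_m\le C\|u_0\|_m$ for $|t|\le ch^{-2}$.

(b) If $m=5$, then $\|u(t)-W(t)\|\le Ch^2(1+|t|)$ for all $t\in\mathbb R$.

No smallness of $R$ is needed.

**Theorem 3 (sharpness).**

(a) For each $s\ge0$ there is $c>0$ such that, for all small $h$, some datum with $\|u_0\|_s\le1$ satisfies $\|u(1)-W(1)\|\ge ch^{2s/5}$.

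(b) Let $u_0=(\alpha\cos x,0)$, with $\alpha>0$ small and fixed. There are $c,C>0$ such that, for all small $h$,
$$\|u(t)-W(t)\|\ge ch^2t\qquad\text{for }C\le t\le ch^{-2}.$$

Thus the power of $h$ in Theorem 1 is optimal, and convergence is not uniform on $L^2$ balls. In Theorem 2(b), the rate, the growth in time and the regularity needed for that rate are all optimal. We do not claim that the power of $t$ in Theorem 1 is optimal.

Section 8 shows that the $L^2$ error bounds also hold with the piecewise linear interpolation used in [KY].

### 1.4 Method

We build from the lattice solution an approximate KdV solution and read it in the Birkhoff coordinates of KdV, where errors accumulate polynomially. These coordinates are a standard tool for perturbations of KdV; see [HK].

For Theorem 1 we use one normal form step in the spirit of [BIT, KY] and an $L^4$ estimate in the spirit of [B, KY]. Energy conservation then upgrades an $H^{-1}$ estimate to $L^2$.

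For Theorem 2 we use Toda integrals as approximate invariants, an idea going back to [FFM]. We also use Kodama's normal form [Ko], which was applied to FPU in [GPR]. The key point is that the KdV actions then drift only at rate $h^4$.

Implicit constants below depend only on $R$, $V$ and $m$, and $h$ is small. The symmetries $u^\pm(t,x)\mapsto u^\mp(t,-x)$ and $u^\pm(t,x)\mapsto u^\mp(-t,x)$ let us construct approximate solutions only for $u^+$ and $t\ge0$.

## 2. KdV in Birkhoff coordinates

We use the following known facts, rescaled to (1.2). Facts (K1)–(K3) are due to Kappeler and collaborators [KP, KMT, KST]; see [KM, Theorem 1.1] and the formulas following it. Fact (K4) is contained in [KM, Theorem 1.2].

Let $\mathfrak h^s$ be the space of complex sequences with $\|z\|_s^2=2\sum_{n\ge1}n^{2s}|z_n|^2<\infty$. There is a map $\Phi:q\mapsto(z_n)_{n\ge1}$, with actions $I_n=|z_n|^2/n$, such that:

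- **(K1)** For each $s\ge-1$, $\Phi:H_0^s\to\mathfrak h^s$ is a real analytic diffeomorphism. Also $\Phi(0)=0$ and $d\Phi(0)q=(\hat q(n))_{n\ge1}$.
- **(K2)** $\|\Phi(q)\|_0=\|q\|$, and $\Phi$ is canonical. In particular, the vector field $\partial_x\operatorname{grad}I_n$ becomes $\dot z_n=iz_n$, $\dot z_l=0$ for $l\ne n$.
- **(K3)** The Hamiltonian $\mathcal H(q)=\langle\frac1{48}q_x^2-\frac1{12}q^3\rangle$ of $\mathcal K$ depends only on the actions. So does the Hamiltonian of
$$\mathcal K_5(q)=\partial_x(q_{xxxx}+20qq_{xx}+10q_x^2+40q^3).$$
Hence $dI_n(q)$ annihilates $q_x$, $\mathcal K(q)$ and $\mathcal K_5(q)$ for smooth $q$. The flow of $\mathcal K$ is $z_n\mapsto e^{it\omega_n(I)}z_n$.
- **(K4)** The map $I\mapsto(\omega_n(I)-n^3/24)_{n\ge1}$ is real analytic from the positive cone of $\ell^1$ to $\ell^\infty$, and it vanishes at $0$.

Bounded subsets of $H_0^{s+1}$ are relatively compact in $H_0^s$. On such sets, therefore, $\Phi$ is bi-Lipschitz for the $s$-norms, and $d\Phi$ and its inverse are uniformly bounded for these norms. Likewise, the actions of an $L^2$ ball form a compact subset of $\ell^1$, on which the map in (K4) is Lipschitz. By Cauchy–Schwarz,
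$$\|I(z)-I(z')\|_{\ell^1}\le(\|z\|_0+\|z'\|_0)\|z-z'\|_{-1}. \tag{2.1}$$

**Lemma 4 (stability).** Let $s\in\{-1,0\}$. Let $v,w$ have mean zero and solve
$$\partial_tv=\mathcal K(v)+e,\qquad \partial_tw=\mathcal K(w)\qquad\text{on }[0,T],$$
where either $v$ is smooth or $e=0$. Assume $\|v(t)\|_{s+1}\le R$ and $\|w(0)\|_{s+1}\le R$. Put
$$\Delta_s=\|v(0)-w(0)\|_s+\int_0^T\|e\|_s\,dt,\qquad \Gamma=\sup_{[0,T]}\|I(v(t))-I(w(0))\|_{\ell^1}.$$
Then $\sup_{[0,T]}\|v-w\|_s\lesssim\Delta_s+T\Gamma$ and $\Gamma\lesssim\Delta_{-1}$.

*Proof.* By the conservation laws, $w$ stays bounded in $H^{s+1}$. Let $z=\Phi(v)$, $z^0=\Phi(w(0))$ and $\vartheta_n(t)=\int_0^t\omega_n(I(v))\,dt'$. We have
$$\dot z_n=i\omega_n(I(v))z_n+(d\Phi(v)e)_n,$$
so $\|z(t)-e^{i\vartheta(t)}z^0\|_s\lesssim\Delta_s$. The case $s=-1$ of this bound and (2.1) give $\Gamma\lesssim\Delta_{-1}$.

By (K4), $\sup_n|\vartheta_n(t)-t\omega_n(I(z^0))|\lesssim T\Gamma$. Hence $\|\Phi(v(t))-\Phi(w(t))\|_s\lesssim\Delta_s+T\Gamma$. Now apply $\Phi^{-1}$. ∎

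**Lemma 5 (drift of the actions).** If $q\in H_0^2$, $\|q\|_2\le R$ and $e\in H_0^0$, then
$$\sum_n|dI_n(q)e|\lesssim\|q\|_1\|e\|_{-2}.$$

*Proof.* Let $G=\sum\sigma_n\operatorname{grad}I_n(q)$ be a finite sum with $\sigma_n=\pm1$. By (K2), $\partial_xG=d\Phi(q)^{-1}(i\sigma_nz_n)_n$. Thus $\|\partial_xG\|_1\lesssim\|z\|_1\lesssim\|q\|_1$, and $|\langle Ge\rangle|\lesssim\|q\|_1\|e\|_{-2}$. Choose $\sigma_n$ to be the sign of $dI_n(q)e$. ∎

For mean-zero $f,g$, expanding the square and using $\mu_\delta(k)^{-1}\le1+(\delta|k|)^{-1}$ gives
$$\|f-g\|^2\le\|f\|^2-\|g\|^2+2\big(\|f-g\|+\delta^{-1}\|f-g\|_{-1}\big)\|\mu_\delta g\|. \tag{2.2}$$

**Lemma 6 (tails).** If $w$ is a mean-zero KdV solution with $\|w(0)\|\le R$, then $\|\mu_\delta w(t)\|\lesssim\|\mu_\delta w(0)\|$ for all $t$ and all $\delta>0$.

*Proof.* Put $q=w(0)$ and $\eta=\|\mu_\delta q\|$. Let $q_1$ be the part of $q$ with frequencies $|k|\le1/\delta$. Then
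$$\|q-q_1\|_{-1}\le\delta\eta,\qquad \delta\|q_1\|_1\le\eta,\qquad \|q\|^2-\|q_1\|^2\le\eta^2 .$$
Let $q_2=\Phi^{-1}\big(e^{it\omega(I(q))}\Phi(q_1)\big)$. The same rotation takes $q$ to $w(t)$, so $\|w(t)-q_2\|_{-1}\lesssim\delta\eta$.

We also have $\|q_2\|=\|q_1\|$ and $\mathcal H(q_2)=\mathcal H(q_1)$. Since $|\langle f^3\rangle|\lesssim\|f\|^2\|f\|_1$, it follows that $\|q_2\|_1\lesssim\|q_1\|_1$. Thus $\|\mu_\delta q_2\|\lesssim\eta$. Now (2.2) with $f=w(t)$ and $g=q_2$ gives $\|w(t)-q_2\|\lesssim\eta$, and the lemma follows. ∎

## 3. Uniform estimates in the energy space

In Sections 3 and 4 we assume only $\|u_0\|\le R$.

### 3.1 Energy and interpolation

The energy $\frac12\langle p^2\rangle_{\Lambda'}+h^{-4}\langle V(h^2r)\rangle_\Lambda$ is conserved. We have $h^2\|r\|_{L^\infty}\lesssim h^{3/2}\|r\|$. Also $\langle r^2\rangle_\Lambda=\|r\|^2+2|\hat r(N)|^2$, and similarly for $p$. A continuity argument gives global existence and
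$$\|u(t)\|^2\le(1+Ch^{3/2})\big(\|u_0\|^2+2|\hat u_0(N)|^2\big)\qquad(t\in\mathbb R). \tag{3.1}$$

Let $\Pi$ denote trigonometric interpolation on $\Lambda$, and let $\equiv$ denote congruence modulo $2N$. For $|k|\le N$,
$$\widehat{\Pi f}(k)=c_k\sum_{l\equiv k}\hat f(l),\qquad c_{\pm N}=\tfrac12,\quad c_k=1\text{ otherwise}.$$
So $\Pi$ is uniformly $L^2$-bounded on polynomials of degree at most $2N$. By Cauchy–Schwarz, for $m\ge1$,
$$\|\Pi f\|_m\lesssim\|f\|_m,\qquad \|\Pi f-f\|\lesssim h^m\|f\|_m. \tag{3.2}$$

Put $\Sigma=\operatorname{diag}(1,-1)$ and $\mathcal Nf=\frac12(-\nabla f,\nabla f)$. Then (1.1) reads
$$(\partial_t+h^{-2}\Sigma\nabla)u=\mathcal Nf,\qquad f=\Pi\big[h^{-4}V'(h^2r)-h^{-2}r\big]=:\tfrac12\Pi(r^2)+g. \tag{3.3}$$
Taylor's theorem at the grid points gives
$$\|f\|\lesssim\|u\|_{L^4}^2,\qquad \|g\|\lesssim h^{3/2}\|u\|\,\|u\|_{L^4}^2. \tag{3.4}$$

### 3.2 A normal form

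Let $0<|k|,|k_1|,|k_2|\le N$ with $k\equiv k_1+k_2$. Each of $|k|,|k_1|,|k_2|$ is at most the sum of the other two. For signs $\sigma,\sigma_1,\sigma_2$, put
$$\Omega=h^{-2}\big(\sigma\lambda(k)-\sigma_1\lambda(k_1)-\sigma_2\lambda(k_2)\big).$$
We claim that in all cases, including aliased and counter-propagating interactions,
$$|\Omega|\ge\tfrac1{12}|\lambda(k)\lambda(k_1)\lambda(k_2)|. \tag{3.5}$$

Indeed, $|\lambda(k)|,|\lambda(k_1)|,|\lambda(k_2)|$ are the sides of the triangle with vertices at angles $0$, $hk_1$, $h(k_1+k_2)$ on a circle of radius $1/h$. Call them $x\ge y\ge z$. The area is $hxyz/4$, so Heron's formula gives
$$(y+z-x)(x+y+z)(x+y-z)(x-y+z)=h^2(xyz)^2 .$$
The last three factors are at most $3x$, $2y$ and $2z$. Hence $h^2|\Omega|\ge y+z-x\ge h^2xyz/12$, which is (3.5).

Define a real symmetric bilinear map $B=(B^+,B^-)$, with output frequencies $0<|k|\le N$, by
$$\widehat{B^\sigma(u,\tilde u)}(k)=\sum_{\sigma_1,\sigma_2}\ \sum_{k_1+k_2\equiv k}\frac{\sigma c_k\lambda(k)}{4\Omega}\,\widehat{u^{\sigma_1}}(k_1)\,\widehat{\tilde u^{\sigma_2}}(k_2).$$
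By (3.5), its symbol is $O(|k_1k_2|^{-1})$. It is chosen to cancel the quadratic term in (3.3):
$$(\partial_t+h^{-2}\Sigma\nabla)\big(u+B(u,u)\big)=2B(u,\mathcal Nf)+\mathcal Ng. \tag{3.6}$$

We will use the following consequence of the Young and Cauchy–Schwarz inequalities. A bilinear operator of this form whose symbol is $O(|k|^{-1}+|k_1|^{-1}+|k_2|^{-1})$ is bounded from $L^2\times L^2$ to $L^2$.

### 3.3 Space-time estimates

For mean-zero trigonometric polynomials $\phi$ of degree at most $N$,
$$\|e^{\pm th^{-2}\nabla}\phi\|_{L^4([0,1]\times\mathbb T)}\lesssim\|\phi\|. \tag{3.7}$$

To prove this, we may assume that the frequencies of $\phi$ lie in $[1,N]$. The $k$-th Fourier coefficient of $(e^{\pm th^{-2}\nabla}\phi)^2$ is an exponential sum in $t$ with frequencies
$$\pm4h^{-3}\sin(hk/4)\cos(hj/4),\qquad j=|k_1-k_2|\le N,\quad k_1+k_2=k.$$
Each $j$ comes from at most two pairs. These frequencies are separated by an absolute constant, because $\sin(hk/4)\gtrsim h$ and distinct cosines differ by $\gtrsim h^2$. For separated frequencies $\tau_j$ one has the classical bound $\int_0^1|\sum a_je^{i\tau_jt}|^2dt\lesssim\sum|a_j|^2$. Summing over $k$ proves (3.7).

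From now until the end of Section 4, let
$$K=h^{-2/5},\qquad \mu=\mu_{1/K},\qquad P=\mathbf 1_{|k|\le K},\qquad \theta_J=\sup_{t\in J}\|\mu u(t)\|.$$
Note that $\|u\|\le K\|\mu u\|$. By M. Riesz's theorem, $P$ is uniformly bounded on $L^4$.

**Lemma 7.** There is $\tau=\tau(R)\in(0,1]$ such that, for every interval $J$ with $|J|\le\tau$,
$$\|u\|_{L^4(J\times\mathbb T)}\lesssim\|u_0\|,\qquad S_J:=\sup_{|\chi|\le\mu}\|\chi u\|_{L^4(J\times\mathbb T)}\lesssim\theta_J,\qquad \int_J\|\mu f\|\,dt\lesssim\theta_J .$$
The supremum is over time-independent Fourier multipliers $\chi$.

*Proof.* Let $\nu$ be $1$ or $\mu$, and let $|\chi|\le\nu$. We have $\nu(k)\le\nu(k_1)+\nu(k_2)$, and $\nu\ge h^{1/2}$ on nonzero frequencies. Therefore
$$\|\chi B(u,u)\|_{L^\infty}\lesssim\|u\|\|\nu u\|,\qquad \|\mathcal Ng\|\lesssim\|\nu u\|\|u\|_{L^4}^2,$$
$$\|\chi B(u,\mathcal Nf)\|\lesssim\|\nu u\|\|f\|+\|u\|\|\nu f\|.$$
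Duhamel's formula for (3.6), together with (3.7), gives
$$\|\chi u\|_{L^4(J\times\mathbb T)}\lesssim\sup_J\|\nu u\|+\int_J\big(\|\nu u\|\|u\|_{L^4}^2+\|u\|\|\nu f\|\big)\,dt. \tag{3.8}$$
For $\chi=\nu=1$, the right side is $\lesssim\|u_0\|\big(1+|J|^{1/2}\|u\|^2_{L^4(J\times\mathbb T)}\big)$. Continuity in the length of $J$ gives the first claim.

Next, write $r^2=(Pr)^2+(r-Pr)(r+Pr)$. Since $2K<N$, $\Pi$ fixes $(Pr)^2$. Hence
$$\|\mu f\|\lesssim\|u\|_{L^4}\big(\|K^{-1}\partial_xPr\|_{L^4}+\|(1-P)r\|_{L^4}\big)+\|g\|.$$
Both multipliers in the bracket are bounded by $\mu$. So $\int_J\|\mu f\|\,dt\lesssim|J|^{1/2}S_J+\theta_J$. Now (3.8) with $\nu=\mu$ gives $S_J\lesssim\theta_J+|J|^{1/2}S_J$. Since $S_J$ is finite, the other two claims follow for small $\tau$. ∎

By (3.6) and Lemma 7, we also have
$$\|u(t)-e^{-th^{-2}\Sigma\nabla}u_0\|\lesssim\|u_0\|^2\qquad(|t|\le1). \tag{3.9}$$

## 4. Proof of Theorem 1

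Write $u_\flat=(Pu^+,0)$ and define
$$\tilde B(u,\tilde u)=PB^+(u,\tilde u)-B^+(u_\flat,\tilde u_\flat),\qquad v=Pu^++\tilde B(u,u).$$
The function $v$ is real, has mean zero and has degree at most $2K$. Let $D_t=\partial_t+h^{-2}\partial_x$.

**Lemma 8.** We have $\|v\|\lesssim1$ and $\|v-u^+\|_{-1}\lesssim K^{-1}\|\mu u\|$. The residual $e=D_tv-\mathcal K(v)$ satisfies
$$\int_J\|e\|_{-1}\,dt\lesssim K^{-1}\theta_J\qquad(|J|\le\tau).$$

*Proof.* **The symbol.** Let $k_*=\max(|k_1|,|k_2|)$. We claim that the symbol of $\tilde B$ is
$$O\big(\mu(k_*)^2/|k_1k_2|\big). \tag{4.1}$$
This is clear if $k_*>K/2$. If $k_*\le K/2$, then $k=k_1+k_2$, and the symbol vanishes when $\sigma_1=\sigma_2=+$. For the other signs, $k-\sigma_1k_1-\sigma_2k_2$ is a nonzero even integer. Since $|h^{-2}(\lambda(l)-l)|\le|l|^3/24$, we get $|\Omega|\ge h^{-2}=K^5$. The symbol is then $O(K^{-4})$, which proves (4.1).

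**Bilinear bounds.** We have $\mu(k_*)^2/k_*\le\mu(k_*)/K$. Split $\tilde B(u,u)$ according to the signs, the value of $k-k_1-k_2$, and which input frequency is larger. This gives a bounded number of terms of the form
$$K^{-1}e^{2iNjx}\sum_{l\ne0}\frac{\widehat{u^{\sigma_2}}(l)}{|l|}\,e^{ilx}\,\chi_lu^{\sigma_1},\qquad |\chi_l|\lesssim\mu,\quad j\in\{0,\pm1\}.$$
The $L^q_x$ norm of such a term is at most $K^{-1}\|u\|\big(\sum_l l^{-2}\|\chi_lu\|_{L^q}^2\big)^{1/2}$. Take $q=2$ and $q=4$, and in the second case use Minkowski's inequality in time. We obtain
$$\|\tilde B(u,u)\|\lesssim K^{-1}\|\mu u\|,\qquad \|\tilde B(u,u)\|_{L^4(J\times\mathbb T)}\lesssim K^{-1}S_J\lesssim K^{-1}\theta_J. \tag{4.2}$$
The first two assertions of the lemma follow.

Since $k_*\le|k|+|k_1|$,
$$\frac{\mu(k_*)^2}{|k||k_1|}\le\frac{\mu(k_1)+\mu(k_2)}K\Big(\frac1{|k|}+\frac1{|k_1|}\Big).$$
Consequently,
$$\|\tilde B(u,\mathcal Nf)\|_{-1}\lesssim K^{-1}\big(\|\mu u\|\|f\|+\|u\|\|\mu f\|\big). \tag{4.3}$$

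**The residual.** The computation that gave (3.6) yields
$$(\partial_t+h^{-2}\nabla)v=-\tfrac14\nabla(Pu^+)^2+2\tilde B(u,\mathcal Nf)-\tfrac12\nabla Pg.$$
Thus
$$\begin{aligned}e={}&\big(h^{-2}\partial_x+\tfrac1{24}\partial_x^3-h^{-2}\nabla\big)v+\tfrac14\partial_x\big(v^2-(Pu^+)^2\big)\\&+\tfrac14(\partial_x-\nabla)(Pu^+)^2+2\tilde B(u,\mathcal Nf)-\tfrac12\nabla Pg.\end{aligned}$$
Up to constants, the $H^{-1}$ norms of the five terms are bounded by:

1. $h^2\|v\|_4\lesssim h^2K^4\|\mu v\|\lesssim K^{-1}\|\mu u\|$;
2. $\|\tilde B(u,u)\|_{L^4}\big(\|u\|_{L^4}+\|\tilde B(u,u)\|_{L^4}\big)$;
3. $h^2K^2\|(Pu^+)^2\|\lesssim K^{-5/2}\|u\|^2\lesssim K^{-1}\|\mu u\|$;
4. the right side of (4.3);
5. $\|g\|\lesssim K^{-1}\|\mu u\|\|u\|_{L^4}^2$.

Integrate over $J$ and use (3.4), (4.2) and Lemma 7. ∎

*Proof of Theorem 1.* Fix $T\ge0$ and put
$$\delta=K^{-1}(1+T)^2,\qquad \eta=\|\mu_\delta u_0\|,\qquad \theta=\theta_{[0,T]},\qquad D=\sup_{[0,T]}\|u-W\|.$$
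Sum Lemma 8 over $O(1+T)$ intervals, and apply Lemma 4 with $s=-1$ to $v(t,x+t/h^2)$ and $w^+$. Together with the symmetric estimate for $u^-$, this gives
$$\sup_{[0,T]}\|u-W\|_{-1}\lesssim\delta\theta. \tag{4.4}$$

By Lemma 6, $\|\mu_\delta W\|\lesssim\eta$. Since $\mu\le\mu_\delta$, it follows that $\theta\lesssim D+\eta$.

We have $\mu_\delta(N)=1$, and $\mu_\delta\ge h^{3/4}$ on nonzero frequencies. So (3.1) and $\|W(t)\|=\|u_0\|$ imply $\|u(t)\|^2-\|W(t)\|^2\lesssim\eta^2$. Now (2.2) and (4.4) give
$$D^2\lesssim\eta^2+(D+\theta)\eta\lesssim\eta^2+D\eta.$$
Hence $D\lesssim\eta$ and $\theta\lesssim\eta$. With (4.4), this proves the theorem. ∎

## 5. Proof of Theorem 2(a)

Let $A=(-\nabla^2)^m$, with symbol $\lambda(k)^{2m}$. The Toda lattice is (1.1) with $V'(\rho)=e^\rho-1$.

**Lemma 9.** For $N>m+1$, the Toda lattice has a conserved quantity $E=E_2+\dots+E_{m+2}$ with the following properties. The constants depend only on $m$.

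(i) $E_2=\langle rAr\rangle_\Lambda+\langle pAp\rangle_{\Lambda'}$, which is comparable to $\|u\|_m^2$.

(ii) For $3\le d\le m+1$,
$$E_d=\sum_{\sigma\in\{\pm\}^d}\ \sum_{k_1+\dots+k_d\equiv0}M_d^\sigma(k)\prod_i\widehat{u^{\sigma_i}}(k_i),\qquad |M_d^\sigma(k)|\lesssim\max_i|k_i|^{2m+4-2d}.$$

(iii) If $h^2\|u\|_{L^\infty}\le1$, then
$$|E_{m+2}|\lesssim\|u\|_{L^\infty}^m\|u\|^2,\qquad |dE_{m+2}(u)\tilde u|\lesssim\|u\|_{L^\infty}^m\|u\|\|\tilde u\|.$$

*Proof.* Use the variables $\rho_j=h^2r(hj)$ for $j\in\mathbb Z$ and $\varpi_n=h^2p(hn)$ for $n\in\mathbb Z+\frac12$. For now we drop the mean-zero condition. In physical time,
$$\dot\rho_j=\varpi_{j+1/2}-\varpi_{j-1/2},\qquad \dot\varpi_n=e^{\rho_{n+1/2}}-e^{\rho_{n-1/2}}.$$
Let $L$ be the periodic Jacobi matrix with diagonal entries $\varpi_n$ and entries $e^{\rho_j/2}$ between the sites $j\pm\frac12$. The traces $\operatorname{tr}L^{2l}$ are conserved [F].

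For $l\le m+1$, expansion in closed paths shows that $\operatorname{tr}L^{2l}$ is the sum of the translates of an entire function of finitely many variables. This function does not depend on $N$. We discard its constant and linear Taylor terms, since $\sum\rho_j$ and $\sum\varpi_n$ are conserved.

**The quadratic part.** A closed path of even length uses an even number of diagonal entries. So the quadratic part of $\operatorname{tr}L^{2l}$ is $\rho\cdot A_l\rho+\varpi\cdot A_l'\varpi$, where $A_l,A_l'$ are polynomials in the unit lattice Laplacian $\Delta_1$. It is conserved by the linearized flow for every large $N$, which forces $A_l=A_l'$.

The monomial $\varpi_n\varpi_{n+j}$ occurs, with positive coefficient, exactly when $|j|\le l-1$. So $A_l$ has degree exactly $l-1$. Hence a fixed linear combination $\mathcal J$ of these integrals, $1\le l\le m+1$, has quadratic part
$$\rho\cdot(-\Delta_1)^m\rho+\varpi\cdot(-\Delta_1)^m\varpi .$$

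**The higher terms.** For $\xi\in h\mathbb Z$, let $e_\xi^\sigma$ be the plane wave $(\rho_j,\varpi_n)=(e^{ij\xi},-\sigma e^{in\xi})$. It is an eigenvector of the linearized system, with eigenvalue $-2i\sigma\sin(\xi/2)$.

Evaluate the symmetric $d$-linear Taylor form of $\mathcal J$ on $e_{\xi_1}^{\sigma_1},\dots,e_{\xi_d}^{\sigma_d}$. The result is $2N\,s_d^\sigma(\xi)$ if $\sum\xi_i\in2\pi\mathbb Z$, and zero otherwise. Here $s_d^\sigma$ is an entire function independent of $N$.

We claim that, on the hyperplane $\sum\xi_i=0$, the function $s_d^\sigma$ vanishes at the origin to order at least $2m+4-2d$. This holds for $d=2$. Let $d\ge3$ and argue by induction.

On plane waves with total frequency $\zeta$, each nonlinear Taylor term of the Toda vector field gives a constant multiple of $\sin(\zeta/2)(e_\zeta^--e_\zeta^+)$. Polarize the terms of degree $d$ in the identity $\dot{\mathcal J}=0$. This expresses
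$$\Big(\sum_i\sigma_i\sin\frac{\xi_i}2\Big)\,s_d^\sigma(\xi) \tag{5.1}$$
as a fixed linear combination of terms
$$\sin\frac{\xi_S}2\;s_{d-|S|+1}^{\sigma'}\big(\xi_S,(\xi_i)_{i\notin S}\big),\qquad \xi_S=\sum_{i\in S}\xi_i,\quad 2\le|S|\le d-1.$$
Since $N$ is arbitrary, this identity holds on a dense subset of the hyperplane, and hence on all of it. By induction, (5.1) vanishes to order at least $2m+7-2d$.

On the hyperplane, the first factor of (5.1) vanishes to order exactly $1$ if the signs are not all equal. If they are all equal, it vanishes to order exactly $3$, because $\sum\xi_i^3$ is not identically zero there when $d\ge3$. Orders of vanishing add under multiplication, so the claim follows.

Consequently, $|s_d^\sigma(\xi)|\lesssim|\xi|^{2m+4-2d}$ for $d\le m+1$, $\xi\in[-\pi,\pi]^d$ and $\sum\xi_i\in2\pi\mathbb Z$. When the sum is nonzero, the bound is trivial because $|\xi|\gtrsim1$.

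Set $E=(2N)^{-1}h^{-2m-4}\mathcal J(h^2r,h^2p)$. Let $E_d$ be its Taylor term of degree $d$ for $d\le m+1$, and let $E_{m+2}$ be the remainder. Then (ii) holds with $M_d^\sigma(k)=h^{2d-2m-4}s_d^\sigma(hk)$. Taylor's theorem for the local density gives (iii). ∎

*Proof of Theorem 2(a).* Put $y=\|u\|_m$. In Lemma 9(ii), the two largest frequencies are comparable. So Young's inequality, (iii) and interpolation give, for $3\le d\le m+2$,
$$|E_d|\lesssim\|u\|_{m+2-d}^2\|u\|_1^{d-2}\le\|u\|^{d-2+\kappa}y^{2-\kappa},\qquad \kappa=\frac{d-2}m .$$
By (3.1), there is $C_1=C_1(R)$ such that
$$|E-E_2|\le\tfrac14E_2+C_1\|u_0\|^2. \tag{5.2}$$

Suppose that $y\le y_1$ on a time interval. In the $O$-terms below, constants may depend on $y_1$. The same multilinear estimate gives $d(E-E_2)(u)\tilde u=O(y\|\tilde u\|_{m-1})$.

The FPU vector field is the Toda vector field plus the following term in the equation for $p$:
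$$\nabla\Pi\big(\beta'h^2r^3+h^4r^4\phi(h^2r)\big),\qquad \beta'=\beta-\tfrac16,$$
where $\phi$ is smooth. By (3.2), this term is $O(h^2y)$ in $H^{m-1}$, and its second part is $O(h^3y)$ in $H^m$. Summation by parts therefore gives
$$\dot E=-2\beta'h^2\langle\nabla p\;A(r^3)\rangle_\Lambda+O(h^2y^2).$$

The main term loses one derivative, so we correct $E$. Let
$$\mathcal E=E+\beta'h^4\langle r^3Ar\rangle_\Lambda+C_1\|u_0\|^2 .$$
Since $\partial_tr=h^{-2}\nabla p$,
$$\dot{\mathcal E}=\beta'h^2\big\langle\nabla p\,\big(3r^2Ar-A(r^3)\big)\big\rangle_\Lambda+O(h^2y^2).$$
This average is a quadrilinear form on $k_1+\dots+k_4\equiv0$, with symbol
$$i\lambda(k_4)\Big(\sum_{j=1}^3\lambda(k_j)^{2m}-\lambda(k_1+k_2+k_3)^{2m}\Big).$$
Assume $|k_1|\ge|k_2|\ge|k_3|$. Then $|k_1|\le3\max(|k_2|,|k_4|)$. By the mean value theorem, the symbol is bounded by a constant times
$$|k_1|^{2m-1}|k_2||k_4|\lesssim|k_1|^m\big(|k_2|^m|k_4|+|k_2||k_4|^m\big).$$
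So the form is $\lesssim\|u\|_m^2\|u\|_2\|u\|_1$. As $m\ge2$, we conclude that $\dot{\mathcal E}=O(h^2y^2)$.

For $h$ small in terms of $y_1$, (5.2) gives $\mathcal E\ge c_2y^2$ and $\mathcal E(0)\le C_2y(0)^2$, with $c_2,C_2$ independent of $y_1$. By Gronwall's inequality,
$$y(t)^2\le(C_2/c_2)\,e^{C(y_1)h^2|t|}\,y(0)^2 .$$
Choose $y_1=2R(C_2/c_2)^{1/2}$. A continuity argument completes the proof for $|t|\le h^{-2}/C(y_1)$. ∎

## 6. Proof of Theorem 2(b)

Put $\epsilon=h^2$ and $(a,b)=(u^+,u^-)$. By Theorem 2(a), $\|u(t)\|_5\lesssim\|u_0\|_5$ for $0\le t\le c/\epsilon$.

**Lemma 10.** On this interval there is a real mean-zero trigonometric polynomial $v(t)$, of degree $O(N)$, such that
$$\|v\|_5\lesssim\|u_0\|_5,\qquad \|v-a\|_3\lesssim\epsilon,$$
and
$$D_tv=\mathcal K(v)+\epsilon\Big(-\frac1{1920}\mathcal K_5(v)+\gamma(t)v_x\Big)+e_2. \tag{6.1}$$
Here $|\gamma(t)|\lesssim\|u_0\|^2$, and $\|e_2\|_{-j}\lesssim h^{2+j}$ for $j=0,1,2$.

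*Proof.* Write $O_s(\epsilon^j)$ for a function whose $H^s$ norm is $\lesssim\epsilon^j$. All functions below are trigonometric polynomials of degree $O(N)$. Hence
$$\text{a term that is }O_s(\epsilon^j)\text{ is also }O_{s+1}(\epsilon^{j-1/2}). \tag{6.2}$$
Write $\partial=\partial_x$. Let $\partial^{-1}$ be the mean-zero primitive and let $\mathbb Pf=f-\langle f\rangle$.

**Step 1: expansion.** Let $\mathcal Du=(\partial_t+\epsilon^{-1}\Sigma\partial)u$. By (3.2), (3.3) and Taylor expansion of $\lambda$,
$$\mathcal Du=X_0+\epsilon X_1+O_{-2}(\epsilon^2),$$
where, with $r=a+b$,
$$X_0^+=-\tfrac1{24}\partial^3a-\tfrac14\partial(r^2),\qquad X_1^+=-\tfrac1{1920}\partial^5a-\tfrac1{96}\partial^3(r^2)-\tfrac\beta2\partial(r^3),$$
and $X_j^-(a,b)=-X_j^+(b,a)$. By (6.2), we also have $\mathcal Du=X_0+O_0(\epsilon)=O_2(1)$.

For a polynomial map $G(a,b)$ commuting with translations, define
$$\mathcal TG=\frac d{dy}G\big(a,b(\cdot+y)\big)\Big|_{y=0},\qquad \overline G=\frac1{2\pi}\int_0^{2\pi}G\big(a,b(\cdot+y)\big)\,dy,$$
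$$G^\sharp=\frac1{2\pi}\int_0^{2\pi}(y-\pi)\,G\big(a,b(\cdot+y)\big)\,dy.$$
Integration by parts and the chain rule give
$$\mathcal TG^\sharp=G-\overline G,\qquad D_tG(u)=G'(u)\mathcal Du+2\epsilon^{-1}\mathcal TG. \tag{6.3}$$

**Step 2: removing the other wave.** Set
$$G_0=\tfrac14\partial(a\,\partial^{-1}b)+\tfrac18\mathbb P(b^2),\qquad G_1=G_0+Y(a).$$
Here $Y$ is a linear combination, chosen in Step 3, of
$$Y_1=a_{xx},\qquad Y_2=\mathbb P(a^2),\qquad Y_3=\partial(a\,\partial^{-1}a).$$
Then $X_0^++2\mathcal TG_1=\mathcal K(a)$. Define
$$Q=X_1^++G_1'X_0-\mathcal K'(a)G_1,\qquad G_2=-\tfrac12Q^\sharp,\qquad v=a+\epsilon G_1+\epsilon^2G_2 .$$

Clearly $\|G_1\|_3\lesssim\|u\|_5$, and $G_1'(u):L^2\to H^{-2}$ is bounded.

The linear part of $Q$ is $-\partial^5a/1920$. It does not depend on $b$, so it does not contribute to $G_2$. The other terms of $Q$ are quadratic or cubic products of $a,b,\partial^{-1}a,\partial^{-1}b$, carrying at most four derivatives in total, possibly with some factors averaged. By the Sobolev product rules, $\|G_2\|_1\lesssim\|u\|_5$, and $G_2'(u):H^2\to H^{-2}$ is bounded.

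These bounds and (6.2) give the stated estimates for $v$ and $v-a$. With (6.3), they also give
$$D_tv=\mathcal K(a)+\epsilon\big(X_1^++G_1'X_0-Q+\overline Q\big)+O_{-2}(\epsilon^2),$$
$$\mathcal K(v)=\mathcal K(a)+\epsilon\mathcal K'(a)G_1+O_{-2}(\epsilon^2).$$
Therefore
$$D_tv=\mathcal K(v)+\epsilon\overline Q+O_{-2}(\epsilon^2). \tag{6.4}$$

**Step 3: Kodama's transformation.** We have $\overline{G_0}=0$ and $\overline{X_0^+}=\mathcal K(a)$. Moreover,
$$G_0'X_0=\tfrac14\partial\big(X_0^+\partial^{-1}b+a\,\partial^{-1}X_0^-\big)+\tfrac14\mathbb P(bX_0^-),$$
and
$$\overline{X_0^+\partial^{-1}b}=\tfrac12\langle b^2\rangle a+\tfrac14\langle b^3\rangle,\qquad \overline{a\,\partial^{-1}X_0^-}=\tfrac14a\,\mathbb P(a^2),\qquad \overline{bX_0^-}=\tfrac12\langle b^2\rangle a_x .$$

Let $\simeq$ denote equality up to constant multiples of $\langle a^2\rangle a_x$ and $\langle b^2\rangle a_x$. Put $[Y]=Y'(a)\mathcal K(a)-\mathcal K'(a)Y(a)$. Then
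$$\overline Q\simeq-\partial\Big(\tfrac1{1920}a_{xxxx}+\tfrac1{48}(aa_{xx}+a_x^2)+\big(\tfrac\beta2-\tfrac1{16}\big)a^3\Big)+[Y].$$
Direct differentiation gives
$$\begin{aligned}[Y_1]&=-\tfrac12\partial(a_x^2),\\ [Y_2]&=\partial\big(\tfrac18a_x^2+\tfrac16a^3-\tfrac12\langle a^2\rangle a\big),\\ [Y_3]&=\partial\big(\tfrac18aa_{xx}+\tfrac18a_x^2+\tfrac14a^3+\tfrac14\langle a^2\rangle a\big).\end{aligned}$$
Choose
$$Y=\big(\tfrac{3\beta}4-\tfrac16\big)Y_1+\big(3\beta-\tfrac58\big)Y_2+\tfrac1{12}Y_3 .$$
Then $[Y]\simeq\partial\big(\frac1{96}aa_{xx}+\frac1{64}a_x^2+(\frac\beta2-\frac1{12})a^3\big)$, and hence
$$\overline Q=-\tfrac1{1920}\mathcal K_5(a)+\gamma a_x,$$
where $\gamma$ is a fixed linear combination of $\langle a^2\rangle$ and $\langle b^2\rangle$.

Since $v-a=O_3(\epsilon)$, replacing $\mathcal K_5(a)$ and $a_x$ by $\mathcal K_5(v)$ and $v_x$ changes this expression by $O_{-2}(\epsilon)$. Now (6.4) gives (6.1) with $e_2=O_{-2}(\epsilon^2)$. The other bounds for $e_2$ follow from (6.2). ∎

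*Proof of Theorem 2(b).* Let $\tilde v(t,x)=v(t,x+t/\epsilon)$. By (K3), the only term in (6.1) that changes the actions is $e_2$. Lemma 5 and (2.1) give
$$\|I(\tilde v(t))-I(u_0^+)\|_{\ell^1}\lesssim\|u_0\|_5(\epsilon+\epsilon^2t)\lesssim\epsilon\|u_0\|_5\qquad(0\le t\le c/\epsilon). \tag{6.5}$$
The full residual $\partial_t\tilde v-\mathcal K(\tilde v)$ is $O(\epsilon)$ in $L^2$. Lemma 4 with $s=0$ therefore gives $\|\tilde v(t)-w^+(t)\|\lesssim\epsilon(1+t)$. Since $\|v-u^+\|\lesssim\epsilon$, this proves the theorem for $t\le c/\epsilon$.

For larger $t$, the estimate follows from $\|u(t)\|+\|W(t)\|\lesssim1$. ∎

## 7. Proof of Theorem 3

(a) Take $u_0=(\alpha k^{-s}\cos kx,0)$, with $k=\lceil h^{-2/5}\rceil$ and $\alpha$ small. By (3.9), (K1) and (K4), both $u(1)$ and $W(1)$ differ from the corresponding linear solutions by $O(\alpha^2k^{-2s})$ in $L^2$. The phases of the two linear solutions differ by
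$$h^{-2}(\lambda(k)-k)+\frac{k^3}{24}=\frac{h^2k^5}{1920}+O(h^4k^7)\longrightarrow\frac1{1920}.$$
Hence $\|u(1)-W(1)\|\ge c\alpha k^{-s}-C\alpha^2k^{-2s}$. Fixing $\alpha$ small proves the claim.

(b) Apply Section 6 with $R=1$ and $h\le\alpha^2$. Let $z_1(t)$ and $z_1^0$ be the first Birkhoff coordinates of $\tilde v(t)$ and $u_0^+$, and let $\omega^0=\omega_1(I(u_0^+))$.

We have $\|\tilde v\|_5\lesssim\alpha$, $\gamma=O(\alpha^2)$ and $\|e_2\|_{-1}\lesssim h^3\le\alpha^2\epsilon$. Also $\mathcal K_5(\tilde v)=\partial_x^5\tilde v+O(\alpha^2)$ in $L^2$. By (K1), it follows that
$$\big(d\Phi(\tilde v)\mathcal K_5(\tilde v)\big)_1=iz_1+O(\alpha^2).$$
By (6.5) and (K4), $\omega_1(I(\tilde v))=\omega^0+O(\alpha\epsilon)$. So (6.1) implies
$$\dot z_1=i\Big(\omega^0-\frac\epsilon{1920}\Big)z_1+O(\alpha^2\epsilon).$$
Moreover, $z_1(0)=z_1^0+O(\epsilon)$ and $|z_1^0|\ge\alpha/4$. For $0\le t\le c/\epsilon$ we obtain
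$$|z_1(t)-e^{it\omega^0}z_1^0|\ge c\alpha\epsilon t-C\alpha^2\epsilon t-C\epsilon .$$
The left side is $\lesssim\|\tilde v(t)-w^+(t)\|\lesssim\|u(t)-W(t)\|+\epsilon$. Fix $\alpha$ small, and then take $t$ larger than a suitable constant. ∎

## 8. Piecewise linear interpolation

Let $\mathcal L_h$ be piecewise linear interpolation on $\Lambda$, as in [KY]. Define $\widetilde W$ like $W$, but with KdV data $\mathcal L_hu_0^\pm$.

**Corollary 11.** The quantity $\|\mathcal L_hr(t)-\widetilde W^+(t)-\widetilde W^-(t)\|$ obeys the $L^2$ bounds of Theorems 1 and 2(b), under their respective hypotheses.

*Proof.* For $0<|k|\le N$ we have $\mathcal L_he^{ikx}=\sum_{l\equiv k}(\lambda(l)/l)^2e^{ilx}$. So, for mean-zero $\phi$ of degree at most $N$,
$$\|\mathcal L_h\phi-\phi\|+h^{-1}\|\mathcal L_h\phi-\phi\|_{-1}\lesssim\|\mu_h\phi\|, \tag{8.1}$$
$$\|\mathcal L_h\phi-\phi\|\lesssim h^2\|\phi\|_2,\qquad \|\mathcal L_h\phi\|_1\lesssim\|\phi\|_1. \tag{8.2}$$

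In the setting of Theorem 1, put $\eta=\|\mu_\delta u_0\|$. Theorem 1, Lemma 6 and (8.1) give
$$\|\mathcal L_hr-r\|\lesssim\|\mu_\delta u\|\lesssim\eta,\qquad \|\mu_\delta(W-\widetilde W)\|\lesssim\eta.$$
Lemma 4 gives $\|W-\widetilde W\|_{-1}\lesssim(1+|t|)h\eta\le\delta\eta$. Since $\|\phi\|\le\|\mu_\delta\phi\|+\delta^{-1}\|\phi\|_{-1}$, we get $\|W-\widetilde W\|\lesssim\eta$, and the claim follows.

In the setting of Theorem 2(b), use (8.2), Theorem 2(a) and Lemma 4 with $s=0$ for $|t|\le ch^{-2}$. For larger $|t|$ the bound is trivial. ∎

In particular, Theorem 1 contains the main theorem of [KY].
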